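\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\eps}{\varepsilon}
\newcommand{\bp}{{\boldsymbol p}}

\begin{document}

\title{Salem and Pisot numbers as dynamical degrees arising from a birational Weyl group action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The dynamical degree of a birational transformation of a projective surface is $1$, a Salem number or a Pisot number.
We prove the converse up to powers.
If $\lambda$ is a Salem number, then $\lambda^n$ is the dynamical degree of an automorphism of a rational surface for all $n$ outside a set of density zero.
If $\lambda$ is a Pisot number, then $\lambda^{2n}$ is the dynamical degree of a plane Cremona transformation for all $n$ outside a set of density zero.
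The transformations are explicit.
They are composed of mutations at pairs of opposite vertices and a permutation of vertices, like the generalized $q$-Painlev\'e VI systems.
\end{abstract}

\section{Introduction}\label{Sec:Intro}

Birational transformations of the plane have been studied since the work of Cremona in the 1860s.
Their iteration became a subject much later, partly through discrete integrable systems, where the complexity of a map is measured by the degrees of its iterates (\cite{BV}).
Let $f$ be a birational transformation of a smooth complex projective surface and $H$ an ample class.
The dynamical degree of $f$ is
\[
	\lambda(f) = \lim_{n\to\infty}\left((f^n)^*H\cdot H\right)^{1/n}.
\]
It is independent of $H$, is invariant under birational conjugation and satisfies $\lambda(f^n)=\lambda(f)^n$.
If $f$ is an automorphism, then $\log\lambda(f)$ is its topological entropy.

A real algebraic integer $\lambda>1$ is a Pisot number if its other conjugates lie in the open unit disc.
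It is a Salem number if it is conjugate to $\lambda^{-1}$ and its remaining conjugates, if any, lie on the unit circle.
By the work of Diller and Favre \cite{DF}, $\lambda(f)$ is always $1$, a Salem number or a Pisot number, and it is $1$ or a Salem number if $f$ is an automorphism; see also \cite{BC}.
This raises the inverse problem: which of these numbers occur?
Since $f$ can be replaced by an iterate, the problem is naturally posed up to powers.
Cantat showed in \cite{C1} that automorphisms with $\lambda(f)>1$ exist on only four types of surfaces, up to blow-ups.
Brandhorst solved the problem up to powers for three of them in \cite{Bra}.
The situation is summarized below.
\[\renewcommand{\arraystretch}{1.2}\begin{array}{|l|c|l|}\hline
	\text{Surface type} & \text{Degree of $\lambda(f)$ over $\mathbb{Q}$} & \text{Values of $\lambda(f)$ up to powers} \\\hline
	\text{torus} & \leq6 & \text{determined in \cite{Bra}} \\
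	\text{Enriques} & \leq10 & \text{determined in \cite{Bra}} \\
	\text{K3} & \leq22 & \text{determined in \cite{Bra}} \\
	\text{rational} & \text{unbounded} & \text{determined in this article} \\\hline
\end{array}\]

Much is known about the last line.
Bedford and Kim \cite{BK} and McMullen \cite{Mc} constructed infinite families of examples.
Uehara proved in \cite{U} that the dynamical degrees of automorphisms of rational surfaces are exactly the spectral radii of elements of the Weyl groups of type $E_N$; another proof is in \cite{K}.
Blanc and Cantat proved in \cite{BC} that the dynamical degrees of plane Cremona transformations form a well-ordered set, and Bot computed its order type in \cite{Bot}.
These results do not tell whether some power of a given Salem or Pisot number occurs.
To our knowledge this question has remained open, and our purpose is to answer it.

The method has a counterpart in the discrete Painlev\'e equations.
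Okubo and Suzuki \cite{OS}, following \cite{BGM}, obtain simple reflections of an affine Weyl group by mutating a quiver at two vertices with opposite arrows and exchanging them.
Such a reflection multiplies the neighbouring variables by a linear fractional factor.
Composing reflections with permutations of vertices, they obtain generalized $q$-Painlev\'e VI systems.
The mechanism is not limited to affine types (\cite{IIO}).
Our maps can be described by a degenerate form of it for the quiver
\begin{equation}\label{Eq:Quiver}
	\begin{array}{ccc}
	A & \longrightarrow & u \\
	\big\uparrow & & \big\downarrow \\
	u' & \longleftarrow & I\setminus A
	\end{array}
\end{equation}
where $u,u'$ are single vertices and $A$, $I\setminus A$ are blocks of arbitrarily many vertices.
The $q$-Painlev\'e VI quiver has the same shape with four blocks of size two.
A permutation $T$ of $I$ tells us at which vertices to mutate, namely at those which $T$ moves to the opposite block.

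In this article we attach to $(I,T,A)$ an explicit birational map whose dynamical degree $\lambda$ is given by
\[
	\sum_{k=1}^{\infty}(v_k-2)\,\lambda^{-k} = 1,\quad
	v_k = \frac12\,\bigl|A\,\triangle\,T^kA\bigr|.
\]
The numbers $v_k$ are additive under disjoint unions.
Hence prescribing the minimal polynomial of $\lambda$ becomes a linear problem, which can be solved when the coefficients lie in a certain open cone.
Suitable powers of any Salem or Pisot number fall into this cone.
The outcome is Theorem \ref{Thm:Main}: {\it every Salem number has a power which is the dynamical degree of an automorphism of a rational surface, and every Pisot number has a power which is the dynamical degree of a plane Cremona transformation.}
In fact almost all exponents work for a Salem number, and almost all even exponents for a Pisot number.
Moreover, in each degree a positive proportion of these numbers occur without taking any power.

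\begin{rem}
The powers cannot be avoided, and no fixed exponent suffices.
There are strictly decreasing sequences $(\lambda_j)$ of Salem numbers (\cite{Sal1}) and of Pisot numbers, for example the largest roots of $x^j(x-3)-1$.
By the well-ordering theorem of \cite{BC}, for each $n$ only finitely many $\lambda_j^n$ are dynamical degrees of plane Cremona transformations.
\end{rem}

\begin{rem}
Several ingredients are borrowed.
Placing points on an anticanonical curve according to an eigenvector of a Weyl group element is McMullen's idea (\cite{Mc}), developed in \cite{D,U}.
In the Painlev\'e literature, the appearance of the dynamical degree in the evolution of the parameters is known as full deautonomisation (\cite{RGWMK}).
Computing degrees from the patterns in which exceptional curves return to base points goes back to \cite{BK,H}.
What we add is a family whose characteristic equation depends linearly on freely chosen combinatorial data, and the solution of the resulting inverse problem.
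\end{rem}

\begin{rem}
The analogous question for stretch factors of pseudo-Anosov maps is known as Fried's problem.
For Salem numbers it was solved up to powers by Pankau in \cite{P}, by a different method.
\end{rem}

The remaining sections are arranged in the following way.
Section \ref{Sec:PM} recalls the Picard-Manin space.
In Section \ref{Sec:Bir_Rep}, we describe the birational action of the reflections.
In Section \ref{Sec:Periodic}, we construct the maps and state the main theorem.
Salem and Pisot numbers are treated in Sections \ref{Sec:Salem} and \ref{Sec:Pisot} respectively.
Three proofs are deferred to the appendices.

\section{Dynamical degree and Picard-Manin space}\label{Sec:PM}

We work on $S=\mathbb{P}^1\times\mathbb{P}^1$ with coordinates $(x,y)$.
Since $S$ is birational to $\mathbb{P}^2$, the two surfaces have the same dynamical degrees.
Let $H_x$ and $H_y$ be the classes of the curves $\{x=\text{const}\}$ and $\{y=\text{const}\}$, and set $H=H_x+H_y$.
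For a point $p$ of $S$, possibly infinitely near, let $E_p$ be the class of the total transform of its exceptional curve.
The Picard-Manin space $\mathcal{Z}$ consists of the sums
\[
	\beta H_x+\alpha H_y-\sum_pm_pE_p\quad \Bigl(\alpha,\beta,m_p\in\mathbb{R},\ \sum_pm_p^2<\infty\Bigr).
\]
Its intersection form is given by $H_x\cdot H_y=1$ and $E_p^2=-1$, all other products of these classes being zero.
It is a Hilbert space for the norm $\|z\|^2=(z\cdot H)^2-z^2$, and $|z\cdot z'|\leq\|z\|\,\|z'\|$.
It contains the N\'eron-Severi space of every blow-up of $S$.

We use the following standard facts (\cite{BFJ,C2,BC}).
The group of birational transformations of $S$ acts on $\mathcal{Z}$ by bounded linear operators $f_*$ preserving the intersection form.
If $f$ lifts to an isomorphism between two blow-ups of $S$, then $f_*$ extends the induced map of N\'eron-Severi spaces.
Finally $(f^n)^*H\cdot H=f_*^nH\cdot H$.
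The next lemma is well known.

\begin{lem}\label{Lem:Eigen}
If $f_*\theta=\lambda\,\theta$ for a nonzero $\theta\in\mathcal{Z}$ and a real number $\lambda>1$, then $\lambda(f)=\lambda$.
\end{lem}

\begin{proof}
From $\theta^2=\lambda^2\theta^2$ we get $\theta^2=0$, and hence $|\theta\cdot H|=\|\theta\|\neq0$.
Set $d_n=f_*^nH\cdot H=f_*^{-n}H\cdot H$.
Since $(f_*^{-n}H)^2>0$, we have $\|f_*^{-n}H\|\leq d_n$.
It follows that
\[
	\lambda^n\,\|\theta\| = |f_*^n\theta\cdot H| = |\theta\cdot f_*^{-n}H| \leq \|\theta\|\,d_n,
\]
so $\lambda(f)\geq\lambda$.

The closed subspaces $\mathbb{R}\theta\subset\theta^\perp\subset\mathcal{Z}$ are invariant.
Each class in $\theta^\perp/\mathbb{R}\theta$ has a unique representative $z$ with $z\cdot H=0$, and then $\|z\|^2=-z^2$.
Thus $f_*$ is block triangular with diagonal blocks $\lambda$, an isometry of a Hilbert space, and $\lambda^{-1}$.
Therefore $\|f_*^n\|=O(n^2\lambda^n)$ and $\lambda(f)\leq\lambda$.
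\end{proof}

\section{Birational representation of reflections}\label{Sec:Bir_Rep}

Let $I$ be a finite or countable set, whose elements we call vertices.
A parameter is a tuple
\[
	\bp = \bigl(\alpha,\beta,(\eps_i,m_i)_{i\in I}\bigr)\quad
	\Bigl(\alpha,\beta,m_i\in\mathbb{R},\ \alpha\neq\beta,\ \eps_i=\pm1,\ \sum_im_i^2<\infty\Bigr).
\]
It determines two curves of bidegree $(1,1)$ and a point on one of them for each vertex:
\[
	C_{\pm1}:\ x-y = \pm(\beta-\alpha),\qquad
	p_i = \bigl(\eps_i\,(2m_i-\alpha),\ \eps_i\,(2m_i-\beta)\bigr) \in C_{\eps_i}.
\]
The curves meet only at $(\infty,\infty)$.
If several vertices have the same pair $(\eps,m)$, then they stand for the corresponding point and its successive infinitely near points on $C_\eps$.
We write $E_i=E_{p_i}$ and set
\[
	\theta(\bp) = \beta H_x+\alpha H_y-\sum_{i\in I}m_iE_i \in \mathcal{Z}.
\]
This class does not depend on the order chosen among vertices with the same $(\eps,m)$.
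Note that the numbers $m_i$ serve both as the positions of the points and as their multiplicities in $\theta(\bp)$.
If $I$ is finite, we denote by $Y(\bp)$ the blow-up of $S$ at all $p_i$.

Let $\xi_i=\eps_i\,(2m_i-\beta)$ be the $y$-coordinate of $p_i$.
Over the affine line $\{y\neq\infty\}$, the ruling $y$ has the fibre coordinate
\[
	w = \frac{x-y-(\beta-\alpha)}{x-y+(\beta-\alpha)},
\]
for which $C_1=\{w=0\}$ and $C_{-1}=\{w=\infty\}$.
The mutation $\mu_i$ is the elementary transformation centred at $p_i$,
\[
	\mu_i:\quad w\mapsto(y-\xi_i)^{-\eps_i}\,w,\qquad (\eps_i,m_i)\mapsto(-\eps_i,\ \beta-m_i).
\]
A single mutation leads to another ruled surface.
Two mutations at vertices with $\eps_i=1$ and $\eps_j=-1$ multiply $w$ by $(y-\xi_j)/(y-\xi_i)$.
Together with the transposition $(i,j)$, they give the counterpart of the simple reflection $\mu_i\,(i,j)\,\mu_i$ of \cite{OS}, with root $H_y-E_i-E_j$.

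We need products of many such reflections.
Let $B\subset I$ be a finite set with $\sum_{i\in B}\eps_i=0$.
We define $\bp'$ by
\begin{equation}\label{Eq:Par}
	\alpha' = \alpha+\sum_{i\in B}\Bigl(\frac\beta2-m_i\Bigr),\quad
	\beta' = \beta,\quad
	(\eps'_i,m'_i) = \left\{\begin{array}{ll}(-\eps_i,\ \beta-m_i)&(i\in B)\\[4pt](\eps_i,\ m_i)&(i\notin B)\end{array}\right.,
\end{equation}
and assume that $\alpha'\neq\beta$.
Let $r_B$ be the birational transformation $(x,y)\mapsto(x',y)$ of $S$ defined by
\begin{equation}\label{Eq:rB}
	\frac{x'-y-(\beta-\alpha')}{x'-y+(\beta-\alpha')} = R(y)\,\frac{x-y-(\beta-\alpha)}{x-y+(\beta-\alpha)},\qquad
	R(y) = \prod_{i\in B}(y-\xi_i)^{-\eps_i}.
\end{equation}

\begin{thm}\label{Thm:Refl}
We have $(r_B)_*\,\theta(\bp)=\theta(\bp')$.
If $I$ is finite, then $r_B$ lifts to an isomorphism $Y(\bp)\to Y(\bp')$.
\end{thm}

The proof is given in Appendix \ref{App:Refl}.
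No general position is assumed.
The points may coincide, and factors of $R$ may cancel.

We also use the exchange of the two rulings, combined with a scaling.
For $t>0$ we set
\[
	\pi_t(x,y) = (t\,y,\ t\,x),\qquad
	\pi_t(\bp) = \bigl(t\beta,\ t\alpha,\ (\eps_i,t\,m_i)_{i\in I}\bigr).
\]
This automorphism of $S$ maps the curves and the points of $\bp$ to those of $\pi_t(\bp)$, and it exchanges $H_x$ and $H_y$.
Hence
\begin{equation}\label{Eq:Swap}
	(\pi_t)_*\,\theta(\bp) = t^{-1}\,\theta(\pi_t(\bp)),
\end{equation}
and $\pi_t$ lifts to an isomorphism $Y(\bp)\to Y(\pi_t(\bp))$ if $I$ is finite.

\begin{rem}
If the two curves meet transversally, then the elementary transformations are cluster mutations of the quiver \eqref{Eq:Quiver} with $A=\{i\mid\eps_i=1\}$, by the dictionary of \cite{GHK}.
We take the degenerate case of tangent curves because it admits the scaling by $t$.
With four points on each curve, this is the geometry of the additive Painlev\'e equation of type $E_7^{(1)}$ in \cite{Sak}.
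The proofs below use only the formulas of this section.
\end{rem}

\section{Mutation-periodic birational maps}\label{Sec:Periodic}

In this section we choose the parameter so that $\pi_t\,r_B$ restores it up to a permutation of vertices.

Let $T$ be a permutation of $I$ and $A$ a subset of $I$.
We set $\eps_i=1$ for $i\in A$ and $\eps_i=-1$ for $i\notin A$, and
\[
	B = \{i\in I\mid\eps_{Ti}\neq\eps_i\},\qquad
	v_k = \frac12\,\bigl|A\,\triangle\,T^kA\bigr|\quad (k\geq1).
\]
We call $(I,T,A)$ admissible if $B$ is finite and $\sum_{i\in B}\eps_i=0$.
This holds automatically if $A$ is finite, because then $|A\setminus T^{-1}A|=|T^{-1}A\setminus A|$.
For an admissible triple we have $v_k\leq k\,v_1<\infty$.

For $0<t<1$ we define
\[
	m_i = (1-t)\sum_{k\geq1,\ \eps_{T^{-k}i}\neq\eps_i}t^k\quad (i\in I),\qquad
	\Phi(t) = \sum_{i\in B}\Bigl(\frac12-m_i\Bigr).
\]
The $m_i$ are nonnegative and have the finite sum $M=2(1-t)\sum_kv_k\,t^k$.
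In particular they are square summable.
Shifting the index $k$ gives
\[
	m_{Ti} = t\,(1-t)\sum_{k\geq0,\ \eps_{T^{-k}i}\neq\eps_{Ti}}t^k.
\]
Since $(1-t)\sum_{k\geq0}t^k=1$, this reads
\begin{equation}\label{Eq:Shift}
	(\eps_{Ti},m_{Ti}) = \left\{\begin{array}{ll}(-\eps_i,\ t\,(1-m_i))&(i\in B)\\[4pt](\eps_i,\ t\,m_i)&(i\notin B)\end{array}\right..
\end{equation}
Summing over $i$, we obtain $M=t\,M+2t\,\Phi(t)$, that is $\Phi(t)=t^{-1}(1-t)^2\sum_kv_k\,t^k$.
Therefore the equations
\begin{equation}\label{Eq:Char}
	\Phi(t) = t^{-1}-t\qquad\text{and}\qquad
	\sum_{k=1}^{\infty}(v_k-2)\,t^k = 1
\end{equation}
are equivalent.
Both $\Phi$ and $v_k$ are additive under disjoint unions of triples.

\begin{thm}\label{Thm:Real}
Let $(I,T,A)$ be admissible and let $t\in(0,1)$ satisfy \eqref{Eq:Char}.
Then the birational map $f(x,y)=(t\,y,\ t\,x')$ defined by
\[
	\frac{x'-y-1+t^{-1}}{x'-y+1-t^{-1}} = \frac{x-y-1+t}{x-y+1-t}\,\prod_{i\in B}\bigl(y-\eps_i\,(2m_i-1)\bigr)^{-\eps_i}
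\]
has dynamical degree $t^{-1}$, and it is defined over $\mathbb{Q}(t)$.
If $I$ is finite, then $f$ lifts to an automorphism of a smooth projective rational surface.
\end{thm}

\begin{proof}
Take $\bp=(t,1,(\eps_i,m_i)_{i\in I})$.
By \eqref{Eq:Par} and \eqref{Eq:Char}, we have $\alpha'=t+\Phi(t)=t^{-1}\neq1$.
Thus $r_B$ is defined and $f=\pi_t\circ r_B$.
By \eqref{Eq:Shift},
\[
	\pi_t(\bp') = \bigl(t,\ 1,\ (\eps_{Ti},m_{Ti})_{i\in I}\bigr),
\]
which is $\bp$ with its vertices permuted.
Theorem \ref{Thm:Refl} and \eqref{Eq:Swap} give $f_*\theta(\bp)=t^{-1}\theta(\bp)$, so $\lambda(f)=t^{-1}$ by Lemma \ref{Lem:Eigen}.
If $I$ is finite, then $f$ lifts to the composition of the isomorphisms $Y(\bp)\to Y(\bp')\to Y(\bp)$.

Since $B$ is finite, the sequence $(\eps_{T^{-k}i})_{k\geq0}$ is periodic on a finite orbit and eventually constant on an infinite one.
Hence $m_i\in\mathbb{Q}(t)$.
\end{proof}

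For example, let $T$ consist of three cycles of lengths $2,3,7$, and let $A$ contain one vertex of each.
After clearing denominators, \eqref{Eq:Char} becomes
\[
	1+t-t^3-t^4-t^5-t^6-t^7+t^9+t^{10} = 0,
\]
and we recover Lehmer's number, first realized on a rational surface in \cite{BK,Mc}.

We now state the main theorem.
We say that a property holds for almost all $n$ if the positive integers for which it fails have natural density zero.

\begin{thm}\label{Thm:Main}
Salem and Pisot numbers are realized as follows, in both cases by maps defined over $\mathbb{Q}(\lambda)$.
\begin{itemize}
\item
Let $\lambda$ be a Salem number.
For almost all $n$, the number $\lambda^n$ is the dynamical degree of an automorphism of a smooth projective rational surface; see Section \ref{Sec:Salem}.
\item
Let $\lambda$ be a Pisot number.
Set $e=2$ if $\lambda$ has a negative real conjugate and $e=1$ otherwise.
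For almost all $n$, the number $\lambda^{en}$ is the dynamical degree of a birational transformation of $\mathbb{P}^2$; see Section \ref{Sec:Pisot}.
\end{itemize}
\end{thm}

Together with the theorem of Diller and Favre, this solves the inverse problem up to powers.

\begin{cor}\label{Cor:Stable}
Let $\lambda>1$ be a real number.
Some power of $\lambda$ is the dynamical degree of a plane Cremona transformation if and only if some power of $\lambda$ is a Salem or Pisot number.
Some power of $\lambda$ is the dynamical degree of an automorphism of a rational surface if and only if some power of $\lambda$ is a Salem number.
\end{cor}

Every real number field is generated by a Pisot number (\cite{Sal2}), and every power of a Pisot number generates the same field.
Hence {\it every real number field is generated by the dynamical degree of a plane Cremona transformation}.

The choice of exponents rests on the following lemma, which is proved in Appendix \ref{App:Primes}.

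\begin{lem}\label{Lem:Primes}
Let $\lambda$ be a Salem or Pisot number, and let $2\pi\omega_1,\ldots,2\pi\omega_r$ be the arguments of its conjugates in the open upper half plane.
Let $U\subset(\mathbb{R}/\mathbb{Z})^r$ be a nonempty open set and $p_0$ a positive number.
Then almost all $n$ have a prime factor $p>p_0$ with $(p\,\omega_1,\ldots,p\,\omega_r)\in U$.
\end{lem}

The criteria of the next two sections also apply to many numbers without taking powers.
We deduce the following statement from them in Appendix \ref{App:Count}.

\begin{cor}\label{Cor:Count}
For each even $d\geq2$ there is $c>0$ such that, for all large $L$, a proportion at least $c$ of the Salem numbers of degree $d$ in $(1,L]$ are dynamical degrees of automorphisms of rational surfaces.
For each $d\geq1$, the same holds for Pisot numbers of degree $d$ and plane Cremona transformations.
\end{cor}

\begin{rem}
We do not determine the set of dynamical degrees itself.
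In particular, we do not know whether all sufficiently large exponents work in Theorem \ref{Thm:Main}, or whether one can always take $e=1$.
\end{rem}

\section{Salem numbers: automorphisms arising from finite cycles}\label{Sec:Salem}

In this section every orbit of $T$ is a cycle of one fixed length $d$.

\begin{thm}\label{Thm:Salem}
Let $d\geq2$ be even, and let $a_1,\ldots,a_{d-1}$ be integers satisfying $a_k=a_{d-k}$ and
\begin{equation}\label{Eq:Salem_Cond}
	\sum_{k=1}^{d-1}a_k \geq (d-2)\,\Bigl(1+\max_ka_k\Bigr).
\end{equation}
If $t\in(0,1)$ is a root of $1-a_1t-\ldots-a_{d-1}t^{d-1}+t^d$, then $t^{-1}$ is the dynamical degree of an automorphism of a rational surface defined over $\mathbb{Q}(t)$.
\end{thm}

\begin{proof}
Let $I$ be a disjoint union of finitely many copies of $\mathbb{Z}/d\mathbb{Z}$, with $T$ acting by $i\mapsto i+1$.
Then $v_{k+d}=v_k$ and $v_d=0$, so
\[
	(1-t^d)\,\Bigl(1-\sum_{k=1}^{\infty}(v_k-2)\,t^k\Bigr) = 1-\sum_{k=1}^{d-1}(v_k-2)\,t^k+t^d.
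\]
By Theorem \ref{Thm:Real}, it suffices to choose $A$ with $v_k=a_k+2$ for $k=1,\ldots,d-1$.

Set $h=d/2$.
For $1\leq k\leq d-1$, one copy of $\mathbb{Z}/d\mathbb{Z}$ contributes to $v_k$ as follows.
\[\renewcommand{\arraystretch}{1.2}\begin{array}{|l|l|}\hline
	\text{Part of $A$ in the copy} & \text{Contribution to $v_k$} \\\hline
	\{0\} & 1 \\
	\{0,j\}\quad (1\leq j<h) & 2-\delta_{k,j}-\delta_{k,d-j} \\
	\{0,h\} & 2-2\,\delta_{k,h} \\\hline
\end{array}\]
Let $N$ be the one of $\max_ka_k$ and $1+\max_ka_k$ which has the same parity as $a_h$.
We take $n_0$ copies with $\{0\}$ and $n_j$ copies with $\{0,j\}$, where
\[
	n_j = N-a_j\quad (1\leq j<h),\qquad
	n_h = \frac{N-a_h}{2},\qquad
	n_0 = N+2-2\sum_{j=1}^{h}n_j.
\]
The numbers $n_1,\ldots,n_h$ are nonnegative integers.
So is $n_0$, because $n_0=\sum_{k=1}^{d-1}a_k-(d-2)N+2$ and \eqref{Eq:Salem_Cond} holds.
We obtain $v_k=(N+2)-(N-a_k)=a_k+2$.
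\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main} for Salem numbers]
Let $\lambda$ be a Salem number of degree $d=2r+2$, and let $\omega_1,\ldots,\omega_r$ be as in Lemma \ref{Lem:Primes}.
For a positive integer $p$, set
\[
	Q_p(z) = \prod_{j=1}^{r}\bigl(1-2\cos(2\pi p\,\omega_j)\,z+z^2\bigr).
\]
The polynomial
\[
	\bigl(1-(\lambda^p+\lambda^{-p})\,z+z^2\bigr)\,Q_p(z) = 1-a_1z-\ldots-a_{d-1}z^{d-1}+z^d
\]
has integer coefficients, satisfies $a_k=a_{d-k}$ and vanishes at $\lambda^{-p}$.
If $q_k$ denotes the coefficient of $z^k$ in $Q_p$, then $a_k=\lambda^pq_{k-1}+O(1)$ as $p\to\infty$.

We have the identity
\[
	\prod_{j=1}^{r}\Bigl(1-2\cos\frac{2\pi j}{d-1}\,z+z^2\Bigr) = 1+z+\ldots+z^{d-2}.
\]
Hence there is a neighbourhood $U$ of $(j/(d-1))_{j=1}^r$ such that $|q_k-1|<1/(4d)$ for $0\leq k\leq d-2$ whenever $(p\,\omega_j)_j\in U$.
If moreover $p$ is large, then $|\lambda^{-p}a_k-1|<1/(2d)$ for all $k$.
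In that case
\[
	\sum_{k=1}^{d-1}a_k-(d-2)\max_ka_k \geq \Bigl(1-\frac{2d-3}{2d}\Bigr)\lambda^p = \frac{3}{2d}\,\lambda^p,
\]
so \eqref{Eq:Salem_Cond} holds for large $p$.
By Theorem \ref{Thm:Salem}, there is an automorphism $f$ with $\lambda(f)=\lambda^p$.
By Lemma \ref{Lem:Primes}, almost all $n$ are divisible by such a prime $p$, and then $\lambda(f^{n/p})=\lambda^n$.
\end{proof}

\section{Pisot numbers: birational maps arising from infinite chains}\label{Sec:Pisot}

In this section every orbit of $T$ is infinite.

\begin{thm}\label{Thm:Pisot}
Let $a_1,\ldots,a_d$ be integers, with the convention $a_2=0$ if $d=1$.
Set $\sigma=\sum_{j\geq3}(j-1)\,|a_j|$ and assume that
\begin{equation}\label{Eq:Pisot_Cond}
	\sigma \leq 1-a_2 \leq a_1-\sigma.
\end{equation}
If $t\in(0,1)$ is a root of $1-a_1t-\ldots-a_dt^d$, then $t^{-1}$ is the dynamical degree of a plane Cremona transformation defined over $\mathbb{Q}(t)$.
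\end{thm}

\begin{proof}
Consider an orbit $\mathbb{Z}$, with $T$ acting by $i\mapsto i+1$, on which $B$ consists of $n_1<\ldots<n_l$.
The sign before $n_1$ can be chosen freely.
By the definition of $m_i$ and \eqref{Eq:Shift},
\[
	m_{n_1} = 0,\qquad
	m_{n_{j+1}} = t^{n_{j+1}-n_j}\,(1-m_{n_j}).
\]
Therefore the contribution of this orbit to $\Phi(t)$ is as follows.
\[\renewcommand{\arraystretch}{1.2}\begin{array}{|l|l|}\hline
	\text{Part of $B$ in the orbit} & \text{Contribution to $\Phi(t)$} \\\hline
	\{0\} & \frac12 \\
	\{0,g\}\quad (g\geq1) & 1-t^g \\
	\{0,1,g\}\quad (g\geq2) & \frac32-t-t^{g-1}+t^g \\\hline
\end{array}\]
An orbit of the second kind is admissible.
An orbit of the first or third kind becomes admissible after we add an orbit of the first kind with the opposite initial sign.
Hence every element of the additive semigroup $\Sigma\subset\mathbb{Z}[z]$ generated by
\[
	1,\qquad 1-z^g\quad (g\geq1),\qquad 2-z-z^{g-1}+z^g\quad (g\geq2)
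\]
is the function $\Phi$ of an admissible triple.

For $g\geq2$, both polynomials $g\,(2-z)\pm z^g$ belong to $\Sigma$, since
\begin{align*}
	g\,(2-z)+z^g &= 2+\sum_{k=2}^{g}\bigl(2-z-z^{k-1}+z^k\bigr), \\
	g\,(2-z)-z^g &= g\,(1-z)+(g-1)+(1-z^g).
\end{align*}
We set $\Phi(z)=a_1+(a_2-1)\,z+\sum_{j\geq3}a_j\,z^{j-1}$ and write it as
\[
	\Phi(z) = \sum_{j\geq3}\Bigl\{|a_j|\,(j-1)\,(2-z)+a_j\,z^{j-1}\Bigr\}+(1-a_2-\sigma)\,(1-z)+(a_1+a_2-1-\sigma).
\]
By \eqref{Eq:Pisot_Cond}, we have $\Phi\in\Sigma$.
The equation for $t$ says that $\Phi(t)=t^{-1}-t$, so Theorem \ref{Thm:Real} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main} for Pisot numbers]
Let $\lambda$ be a Pisot number of degree $d$.
If $d=1$, then Theorem \ref{Thm:Pisot} applies with $a_1=\lambda^n$ for every $n$.
Assume that $d\geq2$.
Let $\lambda_2,\ldots,\lambda_d$ be the other conjugates, and set $\rho=\max_i|\lambda_i|$, so that $0<\rho<1$.

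Let $p$ be a prime such that each $p\,\omega_j$ is at distance less than $1/12$ from $\mathbb{Z}$, and set $N=ep$.
Then $\operatorname{Re}\lambda_i^N\geq\frac12|\lambda_i|^N$ for all $i$.
Indeed, this holds for the non-real conjugates by the choice of $p$, and for the real ones by the choice of $e$.
Hence
\[
	\frac12\,\rho^N \leq \sum_{i=2}^{d}\lambda_i^N \leq (d-1)\,\rho^N.
\]
We define integers $a_j$ by
\[
	(1-\lambda^Nz)\prod_{i=2}^{d}(1-\lambda_i^Nz) = 1-a_1z-\ldots-a_dz^d.
\]
As $N\to\infty$, we have
\[
	a_1 = \lambda^N+O(\rho^N),\qquad
	-a_2 = \lambda^N\sum_{i=2}^{d}\lambda_i^N+O(\rho^{2N}),\qquad
	\sigma = O(\lambda^N\rho^{2N}).
\]
Thus $-a_2$ is positive of order $\lambda^N\rho^N$, while $\sigma/a_2\to0$ and $a_2/a_1\to0$.
Therefore \eqref{Eq:Pisot_Cond} holds for large $p$, and there is a Cremona transformation $f$ with $\lambda(f)=\lambda^{ep}$.
By Lemma \ref{Lem:Primes}, almost all $n$ are divisible by such a prime $p$, and then $\lambda(f^{n/p})=\lambda^{en}$.
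\end{proof}

\appendix

\section{Proof of Theorem \ref{Thm:Refl}}\label{App:Refl}

We first examine the fibre $y=\infty$.
This is the step which dictates the value of $\alpha'$.

\begin{lem}\label{Lem:Infty}
The map $r_B$ is an isomorphism over a neighbourhood of $y=\infty$.
\end{lem}

\begin{proof}
Set $c=\beta-\alpha$ and $c'=\beta-\alpha'$.
Both are nonzero.
We have $\sum_{i\in B}\eps_i=0$ and
\[
	\sum_{i\in B}\eps_i\,\xi_i = \sum_{i\in B}(2m_i-\beta) = 2\,(c'-c).
\]
Hence $R(y)=1+2(c'-c)\,y^{-1}+O(y^{-2})$, and for some constant $\kappa$
\[
	\eta = \frac{R-1}{R+1} = (c'-c)\,y^{-1}+\kappa\,y^{-2}+O(y^{-3}).
\]
Solving \eqref{Eq:rB}, we obtain
\[
	x' = y+c'\,\frac{x-y-c\,\eta}{c-(x-y)\,\eta}
	= \frac{(c'-y\,\eta)\,x+y\,(c-c'+y\,\eta)-c\,c'\eta}{-\eta\,x+c+y\,\eta}.
\]
The four coefficients of this linear fractional transformation are regular at $y=\infty$, where it becomes $x'=(c\,x+\kappa)/c'$.
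This is invertible.
\end{proof}

Assume now that $I$ is finite.
We consider, more generally, a ruled surface $X$ over the $y$-line with a fibre coordinate $w$ over $\{y\neq\infty\}$.
Let $C_1$ and $C_{-1}$ be the closures of $\{w=0\}$ and $\{w=\infty\}$, and let $F$ be the class of a fibre.
For a family $Z=(\eps_i,m_i)_{i\in I}$, let $Y(X,Z)$ be obtained by blowing up, for each $i$ in turn, the point over $\xi_i=\eps_i\,(2m_i-\beta)$ on the strict transform of $C_{\eps_i}$.
Vertices with different pairs $(\eps,m)$ give different centres.
Hence changing the order of the blow-ups only permutes the classes $E_i$ among vertices with the same pair.
We call a class $\theta$ on $Y(X,Z)$ adapted if
\[
	\theta\cdot F = \beta,\qquad \theta\cdot E_i = m_i\quad (i\in I).
\]
This condition does not depend on the order.
The class $\theta(\bp)$ on $Y(\bp)$ is adapted.

Fix a vertex $j$ and blow up its point first.
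Contracting the strict transform of the fibre through this point gives a ruled surface $X'$.
It has the fibre coordinate $(y-\xi_j)^{-\eps_j}w$, and it coincides with $X$ away from $y=\xi_j$.
The contracted curve goes to the point of $C_{-\eps_j}$ over
\[
	\xi_j = -\eps_j\,\bigl(2\,(\beta-m_j)-\beta\bigr).
\]
The remaining blow-ups take place on the same two curves over the same values of $y$.
Therefore $Y(X,Z)=Y(X',Z')$, where $Z'$ is obtained from $Z$ by replacing $(\eps_j,m_j)$ with $(-\eps_j,\beta-m_j)$.
The class $E_j$ is replaced with $F-E_j$, and the other classes $E_i$ are unchanged.
Hence an adapted class for $(X,Z)$ is adapted for $(X',Z')$.

Starting from $X=S$, we perform this step once for each $j\in B$.
The resulting ruled surface has the fibre coordinate $R(y)\,w$, and it coincides with $S$ near $y=\infty$.
By \eqref{Eq:rB} and Lemma \ref{Lem:Infty}, the map $r_B$ induces an isomorphism from this ruled surface to $S$.
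It takes the two sections to the curves $C_{\pm1}$ of $\bp'$.
Thus $r_B$ lifts to an isomorphism $Y(\bp)\to Y(\bp')$, and $(r_B)_*\theta(\bp)$ is adapted on $Y(\bp')$.

The class $\theta(\bp')$ is also adapted.
The classes $F$, $E_i$ $(i\in I)$ and the canonical class $K$ span the N\'eron-Severi space of $Y(\bp')$, so it remains to compare the products with $K$.
An isomorphism preserves the canonical class, and \eqref{Eq:Par} gives
\[
	-K\cdot(r_B)_*\theta(\bp) = 2\,(\alpha+\beta)-\sum_{i\in I}m_i = 2\,(\alpha'+\beta)-\sum_{i\in I}m'_i = -K\cdot\theta(\bp').
\]
This proves the theorem for finite $I$.

If $I$ is infinite, we exhaust it by an increasing sequence of finite subsets containing $B$.
The map $r_B$ and the number $\alpha'$ are the same for all of them.
By square summability, each pair $(\eps,m)$ with $m\neq0$ occurs only finitely often, and the classes of the restricted parameters converge in $\mathcal{Z}$ to $\theta(\bp)$ and $\theta(\bp')$.
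Since $(r_B)_*$ is bounded, the identity passes to the limit.

\section{Proof of Lemma \ref{Lem:Primes}}\label{App:Primes}

We first recall why $1,\omega_1,\ldots,\omega_r$ are linearly independent over $\mathbb{Q}$.
The arguments are those of Salem \cite{Sal2} and Mignotte \cite{Mi}.
Let $\zeta_j$ be the conjugate of $\lambda$ with argument $2\pi\omega_j$.
Suppose that $\sum_jk_j\,\omega_j\in\mathbb{Z}$ for integers $k_j$ which are not all zero.

If $\lambda$ is a Salem number, then $\prod_j\zeta_j^{k_j}=1$.
Choose $l$ with $k_l\neq0$, and apply a Galois automorphism sending $\zeta_l$ to $\lambda$.
For $j\neq l$ we have $\zeta_j\neq\zeta_l^{\pm1}$, so $\zeta_j$ is sent to the unit circle.
Taking absolute values gives $\lambda^{k_l}=1$, a contradiction.

If $\lambda$ is a Pisot number, then $\prod_j(\zeta_j/\overline{\zeta_j})^{k_j}=1$.
We write this as $\prod_\gamma\gamma^{n_\gamma}=1$, where $\gamma$ runs over all conjugates of $\lambda$.
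Some exponents are positive and some are negative.
Let $n=n_{\gamma_0}>0$ be the largest one, and let $\tau$ be a Galois automorphism with $\tau(\gamma_0)=\lambda$.
Since $|\tau(\gamma)|<1$ for $\gamma\neq\gamma_0$, we obtain
\[
	1 = \Bigl|\prod_\gamma\gamma\Bigr|^n\prod_{\gamma\neq\gamma_0}|\tau(\gamma)|^{n_\gamma-n} > 1,
\]
again a contradiction.

By Vinogradov's theorem \cite{V}, the sequence $p\,\omega$ is equidistributed modulo $1$ for every irrational $\omega$, as $p$ runs over the primes.
By Weyl's criterion, $(p\,\omega_1,\ldots,p\,\omega_r)$ is then equidistributed in $(\mathbb{R}/\mathbb{Z})^r$.
Hence the set $\mathcal{P}$ of primes $p>p_0$ with $(p\,\omega_j)_j\in U$ has positive lower density among the primes, and $\sum_{p\in\mathcal{P}}1/p=\infty$.
For a finite subset $\mathcal{P}_0\subset\mathcal{P}$, the integers with no prime factor in $\mathcal{P}_0$ have density $\prod_{p\in\mathcal{P}_0}(1-1/p)$.
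This product can be made arbitrarily small, which proves the lemma.

\section{Proof of Corollary \ref{Cor:Count}}\label{App:Count}

We fix $d$.
The minimal polynomial of a Salem or Pisot number of degree $d$ in $(1,L]$ has coefficients of size $O(L)$.
Hence there are $O(L^{d/2})$ such Salem numbers and $O(L^d)$ such Pisot numbers.
It suffices to realize this many, up to a constant factor.

For Salem numbers, fix a small $\delta>0$.
Consider the integer vectors with $a_k=a_{d-k}$ and $(1-\delta)L\leq a_k\leq L-1$ for $1\leq k\leq d-1$.
Their number is of order $L^{d/2}$, and they satisfy \eqref{Eq:Salem_Cond} for large $L$.
The reciprocal polynomial $P(z)=1-\sum_ka_kz^k+z^d$ has $P(1)<0$, so it has a root $\lambda>1$.
By Cauchy's bound, $\lambda\leq L$.
By Theorem \ref{Thm:Salem}, $\lambda$ is the dynamical degree of an automorphism, and hence a Salem number.

The polynomial $P/L$ is close to $-z\,(1+z+\ldots+z^{d-2})$, which has $d-2$ simple roots on the unit circle.
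The roots of $P$ are symmetric under $z\mapsto1/\overline{z}$, so $P$ also has $d-2$ roots on the unit circle.
By Kronecker's theorem, $P$ is irreducible unless it vanishes at a root of unity of degree at most $d$.
The latter condition defines finitely many affine hyperplanes and excludes only $O(L^{d/2-1})$ vectors.
The remaining vectors give distinct Salem numbers of degree $d$.

For Pisot numbers, the case $d=1$ is immediate from Theorem \ref{Thm:Pisot}.
For $d\geq2$, consider the integer vectors with
\[
	\frac L2\leq a_1\leq L-1,\qquad
	\frac L8\leq-a_2\leq\frac L4,\qquad
	0<|a_j|\leq\frac{L}{8d^2}\quad (3\leq j\leq d).
\]
Their number is of order $L^d$.
Since $\sigma\leq L/16$, they satisfy \eqref{Eq:Pisot_Cond} for large $L$.
They also satisfy $a_1>1+\sum_{j\geq2}|a_j|$.
By Rouch\'e's theorem, $z^d-a_1z^{d-1}-\ldots-a_d$ has $d-1$ roots in the open unit disc.
It is negative at $z=1$, so its last root $\lambda$ lies in $(1,L]$.
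It is irreducible, because a monic factor not vanishing at $\lambda$ would have a nonzero integer constant term of absolute value less than $1$.
Thus these vectors give distinct Pisot numbers of degree $d$, all realized by Theorem \ref{Thm:Pisot}.

\begin{thebibliography}{RGWMK}

\bibitem[BK]{BK}
E. Bedford and K. Kim, {\it Periodicities in linear fractional recurrences: degree growth of birational surface maps}, Michigan Math. J. {\bf 54} (2006), 647--670.

\bibitem[BV]{BV}
M. P. Bellon and C.-M. Viallet, {\it Algebraic entropy}, Comm. Math. Phys. {\bf 204} (1999), 425--437.

\bibitem[BGM]{BGM}
M. Bershtein, P. Gavrylenko and A. Marshakov, {\it Cluster integrable systems, $q$-Painlev\'e equations and their quantization}, J. High Energy Phys. (2018), no.~2, 077.

\bibitem[BC]{BC}
J. Blanc and S. Cantat, {\it Dynamical degrees of birational transformations of projective surfaces}, J. Amer. Math. Soc. {\bf 29} (2016), 415--471.

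\bibitem[Bot]{Bot}
A. Bot, {\it The ordinal of dynamical degrees of birational maps of the projective plane}, C. R. Math. Acad. Sci. Paris {\bf 362} (2024).

\bibitem[BFJ]{BFJ}
S. Boucksom, C. Favre and M. Jonsson, {\it Degree growth of meromorphic surface maps}, Duke Math. J. {\bf 141} (2008), 519--538.

\bibitem[Bra]{Bra}
S. Brandhorst, {\it On the stable dynamical spectrum of complex surfaces}, Math. Ann. {\bf 377} (2020), 421--434.

\bibitem[C1]{C1}
S. Cantat, {\it Dynamique des automorphismes des surfaces projectives complexes}, C. R. Acad. Sci. Paris S\'er. I Math. {\bf 328} (1999), 901--906.

\bibitem[C2]{C2}
S. Cantat, {\it Sur les groupes de transformations birationnelles des surfaces}, Ann. of Math. {\bf 174} (2011), 299--340.

\bibitem[D]{D}
J. Diller, {\it Cremona transformations, surface automorphisms, and plane cubics}, Michigan Math. J. {\bf 60} (2011), 409--440.

\bibitem[DF]{DF}
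J. Diller and C. Favre, {\it Dynamics of bimeromorphic maps of surfaces}, Amer. J. Math. {\bf 123} (2001), 1135--1169.

\bibitem[GHK]{GHK}
M. Gross, P. Hacking and S. Keel, {\it Birational geometry of cluster algebras}, Algebr. Geom. {\bf 2} (2015), 137--175.

\bibitem[H]{H}
R. G. Halburd, {\it Elementary exact calculations of degree growth and entropy for discrete equations}, Proc. R. Soc. A {\bf 473} (2017), 20160831.

\bibitem[IIO]{IIO}
R. Inoue, T. Ishibashi and H. Oya, {\it Cluster realizations of Weyl groups and higher Teichm\"uller theory}, arXiv:1902.02716.

\bibitem[K]{K}
K. Kim, {\it The dynamical degrees of rational surface automorphisms}, arXiv preprint.

\bibitem[Mc]{Mc}
C. T. McMullen, {\it Dynamics on blowups of the projective plane}, Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 105} (2007), 49--89.

\bibitem[Mi]{Mi}
M. Mignotte, {\it Sur les conjugu\'es des nombres de Pisot}, C. R. Acad. Sci. Paris S\'er. I Math. {\bf 298} (1984), 21.

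\bibitem[OS]{OS}
N. Okubo and T. Suzuki, {\it Generalized $q$-Painlev\'e VI systems of type $(A_{2n+1}+A_1+A_1)^{(1)}$ arising from cluster algebra}, arXiv preprint (2018).

\bibitem[P]{P}
J. Pankau, {\it Salem number stretch factors and totally real fields arising from Thurston's construction}, Geom. Topol. {\bf 24} (2020), 1695--1716.

\bibitem[RGWMK]{RGWMK}
A. Ramani, B. Grammaticos, R. Willox, T. Mase and M. Kanki, {\it The redemption of singularity confinement}, J. Phys. A {\bf 48} (2015), 11FT02.

\bibitem[Sak]{Sak}
H. Sakai, {\it Rational surfaces associated with affine root systems and geometry of the Painlev\'e equations}, Comm. Math. Phys. {\bf 220} (2001), 165--229.

\bibitem[Sal1]{Sal1}
R. Salem, {\it Power series with integral coefficients}, Duke Math. J. {\bf 12} (1945), 153--172.

\bibitem[Sal2]{Sal2}
R. Salem, {\it Algebraic Numbers and Fourier Analysis}, Heath, Boston, 1963.

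\bibitem[U]{U}
T. Uehara, {\it Rational surface automorphisms with positive entropy}, Ann. Inst. Fourier {\bf 66} (2016), 377--432.

\bibitem[V]{V}
I. M. Vinogradov, {\it The Method of Trigonometrical Sums in the Theory of Numbers}, Interscience, London, 1954, Chapter XI.

\end{thebibliography}

\end{document}
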